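\documentclass[reqno]{amsart}
\usepackage[a4paper,body={16cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\F}{\mathcal F}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nobreak\smallskip\noindent}

\title[Fluids near Kasner singularities for all sound speeds]{Perfect fluids near Kasner singularities for all sound speeds: asymptotic data and a sharp stability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the relativistic Euler equations with sound speed $0<c_s<1$ on Kasner backgrounds with largest exponent $p_3<1$, without symmetry or smallness assumptions. Every velocity term dominated solution induces data on the singularity. We prove that such a solution is stable if and only if, at each point, either $c_s^2$ or the exponent of a direction with non-zero limiting momentum exceeds $2p_3-1$. For data with this property, we give a necessary and sufficient condition for the solvability of the singular initial value problem, prove uniqueness, and show that Cauchy data and asymptotic data correspond under a homeomorphism. This extends the theorem of Beyer and Oliynyk, which requires $c_s^2>p_3$. When the criterion fails, we show by examples that perturbations may form shocks, or may stay smooth while ceasing to be velocity term dominated.
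\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Fluids of arbitrary sound speed on Kasner backgrounds}
This paper determines which perfect fluids approach a Kasner big bang in a stable, velocity term dominated way, and parametrises them by data on the singularity. The background is $(0,\infty)\times\T^3$ with the metric
\begin{equation}
g=-dt^2+\sum_{i=1}^3t^{2p_i}(dx^i)^2,\qquad p_1\le p_2\le p_3<1,\quad p_1+p_2+p_3=1 .
\end{equation}
This covers all non-flat vacuum Kasner spacetimes and all Kasner-scalar field spacetimes. The fluid has density $\rho>0$ and pressure $K\rho$, where $K=c_s^2\in(0,1)$. With $e_i=t^{-p_i}\partial_i$, we write its four-velocity as $\sigma^{-1}D$, where $D=\partial_t+v_je_j$ and $\sigma=\sqrt{1-|v|^2}$, and we set
\[
h=\rho^{K/(1+K)},\qquad E=h/\sigma,\qquad \nu=\log\bigl(th^{1/K}/\sigma\bigr),\qquad w_i=t^{p_i}Ev_i .
\]
Thus $e^\nu$ is the particle number per coordinate volume and $w=w_idx^i$ is the momentum per particle. For each $t$, the pair $U=(\nu,w)\in\R^4$ is a global coordinate on the set of fluid states. The Euler equations read
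\begin{equation}\label{euler}
D\nu+e_jv_j=0,\qquad Dw_i+\sigma\partial_ih=0 .
\end{equation}
The spatially homogeneous solutions are the constants $U$. We also use the variables
\[
Y=(\psi,\phi,v),\qquad \psi=\log h,\quad\phi=\log E .
\]

A smooth solution on $(0,T_0]\times\T^3$ is called \emph{asymptotically velocity term dominated} (AVTD) if
\begin{equation}\label{avtd}
\textstyle\sum_i t|e_iY|\le Ct^{\delta}\qquad\text{for some }C,\delta>0 .
\end{equation}
An AVTD solution is \emph{stable} if all Cauchy data in some $C^\infty$-neighbourhood of $U(T_0)$ launch AVTD solutions on $(0,T_0]\times\T^3$. No uniformity of $C$ and $\delta$ is required. Finally, let
\[
\mm(U)=\max\bigl(\{K\}\cup\{p_i: w_i\ne0\}\bigr).
\]
The precise version of the following result consists of Proposition~\ref{prop:limit} and Theorems~\ref{thm:sivp} and~\ref{thm:stab}.

\begin{thm}[Informal version]\label{thm:informal}
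Let $0<K<1$. Every AVTD solution converges uniformly to asymptotic data $U_*=(\nu_*,w_*)$ as $t\searrow0$.
\begin{enumerate}
\item The solution is stable if and only if $U_*$ is \emph{admissible}, that is,
\begin{equation}\label{adm}
\mm(U_*(x))>2p_3-1\qquad\text{for all }x\in\T^3 .
\end{equation}
\item Admissible data are attained by an AVTD solution if and only if they satisfy a compatibility condition, and the solution is then unique. The compatible data are parametrised by four free smooth functions. If $U_*$ is \emph{non-degenerate}, that is, $\mm(U_*(x))\ge p_3$ for all $x$, then compatible just means smooth.
\item The map from the Cauchy data of stable solutions to their asymptotic data is a homeomorphism onto an open set of compatible data. On non-degenerate data, the topology is the $C^\infty$-topology.
\end{enumerate}
\end{thm}

Along a flow line that ends at $x$, the Lorentz factor is of size $t^{-(m-K)/(1-K)}$ and $\rho$ is of size $t^{-(1+K)(1-m)/(1-K)}$, where $m=\mm(U_*(x))$; see \eqref{Easy}. The fluid therefore develops spikes where $m$ jumps. There are three regimes.

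\begin{itemize}
\item If $K\ge p_3$, then all data are non-degenerate. All smooth data are attained, and all AVTD solutions are stable.
\item If $2p_3-1<K<p_3$, then all AVTD solutions are still stable, including those with spikes. For $p_3\le1/2$ this accounts for all remaining sound speeds. The compatibility condition cannot be dropped here: except possibly for one sequence of values of $K$, there are smooth data that no AVTD solution attains (Proposition~\ref{prop:smooth}).
\item If $K\le 2p_3-1$, then stability depends on the data, and the two smaller exponents enter through \eqref{adm}. The co-moving fluid is unstable, and a generic potential flow is not AVTD. Radiation fluids are in this regime on every non-flat vacuum Kasner spacetime.
\end{itemize}

Beyer and Oliynyk \cite{BO} proved existence, uniqueness and stability for $K>p_3$, in Sobolev spaces with a loss of derivatives. Their data are $W_*^0=e^{-K\nu_*}$ and $W_*^i=e^{-2K\nu_*}w_{*i}$. They left open what happens for $K\le p_3$, and whether the correspondence with Cauchy data is a homeomorphism. They also proposed that $K>p_3$ is necessary for a stable flow. That condition does govern the decay of the tilt, but the threshold for the persistence of the asymptotics turns out to be $2p_3-1$.

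The closest later work is that of Beyer \cite{B}, who solves the Cauchy problem towards the singularity in the range $K<p_3$, on more general backgrounds than ours. His fluids become extremely tilted along the directions of largest exponent at every point, which corresponds to non-degenerate data. With coupling to gravity, the singular initial value problem was studied in Gowdy symmetry in \cite{BL}, and the stability of FLRW solutions for $K>1/3$ was proved in \cite{BO2}. Spikes at zeros of the tilt were observed numerically in \cite{BMO}. Their analogue in expanding spacetimes was predicted by Rendall \cite{R} and analysed under a symmetry assumption in \cite{O}.

We work with smooth solutions on a fixed background. We do not determine in general what becomes of the perturbations that fail to be AVTD. Appendix~\ref{app} shows that this depends on the parameters.

\subsubsection*{Backward and forward methods}
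We write \eqref{euler} as a symmetric hyperbolic system for the five redundant variables $Y$, whose structure is uniform over all tilts $|v|<1$. Towards the singularity, we combine a high order energy estimate that loses a fixed power of $t$ with interpolation and low order transport estimates. This scheme is due to Rodnianski and Speck \cite{RS} and Fournodavlos, Rodnianski and Speck \cite{FRS}. Away from the singularity, we approximate by regular Cauchy problems, as in \cite{BL0,BO}.

The threshold arises as follows. A spike at a point with $\mm=m$ has coordinate width $t^{p_3-m}$, and \eqref{adm} says that this is much larger than the horizon size $t^{1-p_3}$. We mollify the equations at an intermediate scale, in the spirit of Nash \cite{N}. The result is an ordinary differential equation, which supplies the leading order term and the compatibility condition. The necessity of \eqref{adm} is proved by combining Baire's theorem with a shooting argument of Wa\.zewski type \cite{W}.

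\subsubsection*{Outline of the paper}
Section~\ref{sec:est} contains the backward and forward estimates. Section~\ref{sec:main} applies them to the existence of limits, the singular initial value problem and stability. Appendix~\ref{app} treats plane symmetric flows.

\section{Backward and forward estimates}\label{sec:est}

\subsection{Preliminaries}
All times lie in $(0,1]$, and $\T^3=(\R/2\pi\mathbb Z)^3$. Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $K$, the $p_i$, auxiliary exponents and orders of differentiation. A function is \emph{flat} if it and all its spatial derivatives are $O(t^n)$ for every $n$.

A \emph{flow line} solves $\dot X^i=t^{-p_i}v_i$. Since $p_i<1$, the flow lines of a solution on $(0,T_0]\times\T^3$ have end points $X(0)$. Every point of $\T^3$ is an end point, because $X(T_0)\mapsto X(0)$ is a uniform limit of diffeomorphisms.

For $t>0$ the Euler equations are symmetric hyperbolic \cite{F}. We use the standard consequences \cite[Ch.~16]{T}: local existence and uniqueness, continuous dependence on the data over compact time intervals (Cauchy stability), and continuation, with control of all Sobolev norms, as long as $U$ is bounded in $C^1$. On a fixed cube or torus we use the Sobolev and interpolation inequalities and the Moser inequality \cite[Ch.~13]{T}
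\begin{equation}\label{moser}
\|\partial^{\beta_1}f\cdots\partial^{\beta_n}f\|_{L^2}\lesssim\|f\|_{L^\infty}^{n-1}\|f\|_{H^l},\qquad |\beta_1|+\dots+|\beta_n|\le l .
\end{equation}

\subsection{A symmetric form for arbitrary tilt}
Let $\kappa=1/K-1>0$. The definitions give
\begin{equation}\label{alg}
e^\nu=th^\kappa E=t\sigma^\kappa E^{1/K},\qquad E^2=h^2+\textstyle\sum_it^{-2p_i}w_i^2 .
\end{equation}
Where $\nu$ is bounded, it follows that
\begin{equation}\label{size}
h\lesssim t^{-K}\lesssim E\approx t^{-K}+\textstyle\sum_it^{-p_i}|w_i|,\qquad\text{and}\qquad \sigma\gtrsim t\ \text{ if }\ tE\lesssim1 .
\end{equation}
At fixed $t$, and with $\omega_i=t^{-p_i}dw_i/E$, we have
\[
d\phi=\sigma^2d\psi+v\cdot\omega,\qquad\kappa\,d\psi+d\phi=d\nu,\qquad dv=\omega-v\,d\phi .
\]
In particular,
\begin{equation}\label{dY}
|dY|\approx|d\nu|+\textstyle\sum_it^{-p_i}|dw_i|/E .
\end{equation}
For $m\ge K$, let
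\begin{equation}\label{qdef}
q=(\nu,q_1,q_2,q_3),\qquad q_i=t^{m-p_i}w_i=t^me^\phi v_i .
\end{equation}
The same identities show that $\partial Y/\partial q$ is a smooth function of $v$, $|v|\le1$, and of $(t^mE)^{-1}=t^{-m}e^{-\phi}$. By induction,
\begin{equation}\label{bdd}
\text{all $q$-derivatives of $Y$ of positive order are bounded where }t^mE\gtrsim1 .
\end{equation}

For $Z=(Z_\psi,Z_\phi,Z_v)\in\R^5$ we put $|Z|_\sigma^2=Z_\psi^2+Z_\phi^2+\sigma^{-2}|Z_v|^2$.

\begin{lemma}\label{lem:sym}
At any point where \eqref{euler} holds,
\begin{equation}\label{sym}
\mathcal LY=F(v),\qquad\mathcal L=t\partial_t+A^j(v)\,te_j ,
\end{equation}
where $A^j$ and $F$ are smooth on the closed unit ball. The entries of $A^j$ in the $v$-rows and $(\psi,\phi)$-columns are smooth multiples of $\sigma^2$. There are symmetric matrices $B^0(v)$, $B^j(v)$ such that $\mathfrak e=Z\cdot B^0Z$ and $\mathfrak f^j=Z\cdot B^jZ$ satisfy $|\mathfrak f^j|\lesssim\mathfrak e\approx|Z|_\sigma^2$. If $Y$ is a solution with $t|e_iY|\le M$, then every $C^1$ field $Z$ satisfies
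\begin{equation}\label{energy}
\bigl|t\partial_t\mathfrak e+te_j\mathfrak f^j-2Z\cdot B^0\mathcal LZ\bigr|\le C(M)\,\mathfrak e .
\end{equation}
\end{lemma}

\begin{proof}
The second equation in \eqref{euler} is $Dv_i+v_iD\phi+p_iv_i/t+\sigma^2e_i\psi=0$. Let $\Pi=\sum p_iv_i^2$. Contracting with $v_i$ and using $v\cdot dv=\sigma^2d(\phi-\psi)$ gives the second and then the third of the equations
\begin{align*}
\kappa D\psi+2\sigma^2\partial_t\psi-\sigma^2\partial_t\phi+v\cdot\partial_tv+e_jv_j&=(\Pi-1)/t,\\
D\phi-\sigma^2\partial_t\psi&=-\Pi/t,\\
\sigma^{-2}Dv_i+v_i\partial_t\psi+e_i\psi&=\sigma^{-2}(\Pi-p_i)v_i/t .
\end{align*}
The first one follows from the equation for $\nu=\log t+\kappa\psi+\phi$ by eliminating $D\phi$ and adding the identity $v\cdot\partial_tv-\sigma^2\partial_t(\phi-\psi)=0$. The left side is $B^0\partial_tY+B^je_jY$ with symmetric matrices, and
\begin{align*}
\mathfrak e&=(\kappa+\sigma^2)Z_\psi^2+(Z_\phi-\sigma^2Z_\psi)^2+|\sigma^{-1}Z_v+\sigma vZ_\psi|^2,\\
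\mathfrak f^j&=v_j\bigl(\kappa Z_\psi^2+Z_\phi^2+\sigma^{-2}|Z_v|^2\bigr)+2Z_\psi Z_{v_j}.
\end{align*}
Eliminating $\partial_t\phi$ and $\partial_tv$ from the first equation leaves $(\kappa+\sigma^2)\partial_t\psi$ plus terms with coefficients polynomial in $v$. Substituting back gives \eqref{sym} with the stated structure. The only unbounded coefficient in $B^0$ and $B^j$ is $\sigma^{-2}=e^{2(\phi-\psi)}$ in the $vv$-block. Since $t|\partial_tY|\le C(M)$ by \eqref{sym}, we obtain \eqref{energy}.
\end{proof}

By \eqref{sym}, a solution can be continued for $t>0$ as long as the spatial gradient of $Y$ stays bounded.

\subsection{Backward estimates}
Given exponents $0<r_i<1-p_i$ and a centre $x_0\in\T^3$, we set
\[
\nabla_i=t^{r_i}\partial_i,\qquad\Omega_t=\{x:|x^i-x_0^i|\le t^{r_i},\ i=1,2,3\}.
\]
For small $t$ the faces of $\Omega_t$ move much faster than light. A flow line that meets $\Omega_t$ therefore lies in $\Omega_s$ for all small $s\ge t$. At an initial time $T$ we will assume
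\begin{equation}\label{init}
|\nu|+TE+\textstyle\sum_{1\le|\alpha|\le k}|\nabla^\alpha Y|\le M\qquad\text{on }\Omega_T .
\end{equation}
In this subsection $U$ is a smooth solution for $0<t_1\le t\le T$, and no constant depends on $t_1$, $T$ or $x_0$.

\begin{lemma}\label{lem:high}
Let $\theta>0$. There is a $T_1>0$, and for each $l$ there is a $k$, with the following property. If $T\le T_1$, \eqref{init} holds, and $|\nabla Y|\le t^\theta$ on $\Omega_t$ for $t_1\le t\le T$, then $|\nabla^\alpha Y|\le C(l,M)t^{\theta/2}$ on these sets for $1\le|\alpha|\le l$.
\end{lemma}

\begin{proof}
For $1\le|\alpha|\le k$ we have
\[
\mathcal L\nabla^\alpha Y=(\alpha\cdot r)\nabla^\alpha Y+F'(v)\nabla^\alpha v+H_\alpha .
\]
Here $H_\alpha$ is a sum of products, with bounded coefficients, of at least two derivatives $\nabla^\beta Y$, $\beta\neq0$, of total order at most $|\alpha|+1$. By Lemma~\ref{lem:sym} and $\sigma^2=e^{2(\psi-\phi)}$, each product in a $v$-row either has a factor $\sigma^2$ or contains only derivatives of $v$.

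Let $\mathcal E(t)$ be the sum of the integrals of $\mathfrak e$ over $\Omega_t$ for $Z=\nabla^\alpha Y$, $1\le|\alpha|\le k$. On $\Omega_t$ the weight $\sigma$ is comparable to a constant. Rescaling $\Omega_t$ to a fixed cube and applying \eqref{moser} to $\nabla v$ and to $\nabla Y$, we find $\int_{\Omega_t}|H_\alpha|^2_\sigma\le C_kt^{2\theta}\mathcal E$.

Now integrate \eqref{energy}. The boundary terms in $t\mathcal E'$ are non-negative once $r_it^{r_i}\ge Ct^{1-p_i}$, and so is the contribution of $\alpha\cdot r$. Hence $t\mathcal E'\ge-(C_0+C_kt^\theta)\mathcal E$, where $C_0\ge2$ is \emph{independent of $k$}. By \eqref{size} and \eqref{init}, $\mathcal E(T)\lesssim T^{-2}$, so that $\mathcal E(t)\lesssim t^{-C_0}$. Since $|\Omega_t|\ge t^2$, on the rescaled cube we have
\[
\|\nabla Y\|_{H^{k-1}}\lesssim t^{-1-C_0/2},\qquad\|\nabla Y\|_{L^2}\lesssim t^\theta .
\]
For large $k$, interpolation gives $\|\nabla Y\|_{H^{l+1}}\lesssim t^{\theta/2}$, and Sobolev's inequality finishes the proof.
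\end{proof}

\begin{lemma}\label{lem:trans}
Let $r_i\le1-p_i-\delta$ with $\delta>0$. Suppose that $|\nabla Y|+|\nabla^2Y|\le M$ along a flow line for $t_1\le t\le T$, and that $|\nu(T)|\le M$ on it. Then, along this line and with constants depending on $M$,
\begin{gather}
|tD\nu|\lesssim t^\delta,\qquad|tDw_i|\lesssim t^{1-K-r_i}\le t^{p_i-K+\delta},\label{tr0}\\
|tD\partial_j\nu|\lesssim t^{\delta-r_j},\qquad|tD\partial_jw_i|\lesssim t^{-r_j}\bigl(t^\delta|\nabla w_i|+t^{1-K-r_i}\bigr).\label{tr1}
\end{gather}
Let $m\ge K$ and $b=\max\{p_3-m,0\}$. At any time $t$ with $T^mE(T)\le Mt^mE(t)$,
\begin{equation}\label{tr2}
|\partial_jY(t)|\lesssim\Bigl(\frac Tt\Bigr)^b|\partial_jY(T)|+\int_t^T\Bigl(\frac st\Bigr)^bs^{\delta-r_j}\frac{ds}s .
\end{equation}
\end{lemma}

\begin{proof}
The bound for $D\nu$ follows from \eqref{euler}. So $\nu$ is bounded and $h\lesssim t^{-K}$. The other bounds in \eqref{tr0}--\eqref{tr1} then follow from \eqref{euler} and its spatial derivative.

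Let $t\le s\le T$. Since $s^{m-K}\le T^{m-K}\lesssim T^mE(T)$, we have $|sDw_i|\lesssim s^{p_i-m+\delta}T^mE(T)$. We integrate this over $[t,s]$ if $p_i\ge m$, and over $[s,T]$ if $p_i<m$. With \eqref{size}, this yields
\[
s^mE(s)\lesssim t^mE(t)+T^mE(T)\lesssim t^mE(t).
\]
Thus $s^{p_i}E(s)\lesssim(s/t)^bt^{p_i}E(t)$. By \eqref{size}, \eqref{dY} and \eqref{tr1}, we also have $|sD\partial_jw_i|\lesssim s^{\delta-r_j}s^{p_i}E(s)$. Integrating this and the bound for $D\partial_j\nu$, and using \eqref{dY}, we obtain \eqref{tr2}.
\end{proof}

We put $p_0=K$, $v_0=\sigma$ and
\[
J=\{i\in\{0,1,2,3\}:p_i\ge K,\ p_i>2p_3-1\}.
\]

\begin{proposition}[Local stability]\label{prop:local}
Suppose that
\begin{equation}\label{scale}
0<2\delta\le1-p_3-\max\{p_3-p_i,0\}\ \text{ for all }i\in J,\qquad r_j=1-p_j-\delta,\qquad\theta=\delta/10 .
\end{equation}
There is a $k$, and for each $M$ there is a $T_M>0$, with the following property. Let $T\le T_M$, let \eqref{init} hold, let $|\nabla Y|\le T^{2\theta}$ on $\Omega_T$, and let $|v_i|\ge1/M$ at some point of $\Omega_T$ for some $i\in J$. Then $|\nabla Y|\le t^\theta$ on $\Omega_t$ for $t_1\le t\le T$. If $i\ne0$, then also $|w_i(t)|\ge\frac12|w_i(T)|$ on each flow line that meets $\Omega_t$.
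\end{proposition}

\begin{proof}
For small $T$ we have $|v_i|\ge1/(2M)$ on all of $\Omega_T$. As long as $|\nabla Y|\le t^\theta$ holds, Lemmas~\ref{lem:high} and~\ref{lem:trans} apply. If $i=0$, then $T^KE(T)\lesssim1\lesssim t^KE(t)$ by \eqref{size}. If $i\ne0$, then $|w_i(T)|\approx T^{p_i}E(T)\gtrsim T^{p_i-K}$, while $w_i$ changes by $O(T^{p_i-K+\delta})$ along a flow line. Hence $t^{p_i}E(t)\ge|w_i(t)|\ge\frac12|w_i(T)|$.

In both cases \eqref{tr2} holds with $m=p_i$. Since $r_j-b\ge\delta$, it gives
\[
|\nabla Y|\lesssim(t/T)^\delta T^{2\theta}+t^\delta\log(T/t)\lesssim t^{2\theta}.
\]
For small $T$ this improves the bound $|\nabla Y|\le t^\theta$, which therefore persists.
\end{proof}

\subsection{A forward estimate}
For a field $\tilde U$ that need not be a solution, let $\tilde Y$ be the associated variables and let $R=t\partial_t\tilde Y+A^j(\tilde v)te_j\tilde Y-F(\tilde v)$.

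\begin{lemma}\label{lem:forward}
Let $k\ge6$. Suppose that $\tilde U$ and a solution $U$ have $k+1$ continuous spatial derivatives on $[T,T']\times\T^3$, that $\tilde\sigma\gtrsim t$, that $|\nabla^\alpha\tilde Y|\le M$ for $1\le|\alpha|\le k+1$, and that $Z=Y-\tilde Y$ satisfies $\|Z\|_{H^k}\le1$. Then
\[
\|Z(t)\|_{H^k}\lesssim T^{-\ell}\|Z(T)\|_{H^k}+\int_T^ts^{-\ell}\|R(s)\|_{H^k}\,ds ,
\]
uniformly in $T$ and $T'$. The exponent $\ell=\ell(k,M)$ is locally uniform in $K\in(0,1)$.
\end{lemma}

\begin{proof}
We have $\mathcal LZ=F(v)-F(\tilde v)-(A^j(v)-A^j(\tilde v))te_j\tilde Y-R$. For $|\alpha|\le k$, it follows that $\mathcal L\nabla^\alpha Z+\nabla^\alpha R$ is a sum of products, with bounded coefficients, of at least one factor $\nabla^\beta Z$, $|\beta|\le k$, of total order at most $k+1$. All factors but the highest are bounded by Sobolev's inequality. Each product in a $v$-row either has a factor $\sigma^2$ or involves only $Z_v$.

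Let $\mathcal Z^2$ be the sum over $|\alpha|\le k$ of the integrals over $\T^3$ of $\mathfrak e$ for $\nabla^\alpha Z$. Then \eqref{energy} and $\sigma\approx\tilde\sigma$ give $t\mathcal Z'\le C(k,M)\mathcal Z+O(t^{-1}\|R\|_{H^k})$, where we may assume $C(k,M)\ge2k$. Since $r_i<2$, we have $t^{2k}\|Z\|_{H^k}\lesssim\mathcal Z\lesssim t^{-1}\|Z\|_{H^k}$. Gr\"onwall's inequality proves the claim.
\end{proof}

\section{Euler equations near the singularity}\label{sec:main}

\subsection{Asymptotic data}
We say that $U_*$ has \emph{type} $m$ if $m=p_i$ for some $i\in J$ and $U_*$ takes values in the open set $G_m=\{U\in\R^4:\mm(U)\ge m\}$. Given $m$, we set
\[
\bar p=\max\{K,p_3\},\qquad a=1-\bar p,\qquad b=\bar p-m,\qquad z=\Theta_tU=(\nu,t^{-b}w).
\]
The definition of $J$ gives $0\le b<a$. The admissible data are those that have a type. The non-degenerate data are those of type $\bar p$, for which $b=0$. Let $\mathcal A$ be the open set of admissible data in $C^0\times C^1$, where the factors refer to $\nu_*$ and $w_*$.

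We write \eqref{euler} as $t\partial_tU=\F(t,U)$, where $\F$ is a first order operator. Then
\begin{equation}\label{Fform}
\Theta_t\F(t,U)=t^aM^j(t,z)\partial_jz ,
\end{equation}
where $M^j$ and all its $z$-derivatives are bounded for $U$ in a compact subset of $G_m$. Indeed, $t^mE\gtrsim1$ there, so \eqref{bdd} applies with $q_i=t^{\bar p-p_i}z_i$. Moreover $te_j=t^at^{\bar p-p_j}\partial_j$, and $t^{1-b}\sigma h=t^a\cdot t^me^{2\psi-\phi}$ with $t^me^{2\psi-\phi}\le t^mh\lesssim1$.

\begin{proposition}\label{prop:limit}
Every AVTD solution converges uniformly to a limit $U_*$. If $U_*$ has type $m$, then $w\to w_*$ in $C^1$, and
\begin{equation}\label{zbound}
|\partial^\alpha z|\lesssim t^{-|\alpha|b-\varepsilon}\qquad\text{for all }\alpha\ne0,\ \varepsilon>0 .
\end{equation}
The bounds and rates are uniform for families with bounded Cauchy data in $C^\infty$, common constants in \eqref{avtd} and, for the second statement, a common positive lower bound for $t^mE$.
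\end{proposition}

\begin{proof}
By \eqref{avtd} and \eqref{euler}, $\nu$ is bounded, so $t^KE\gtrsim1$. Suppose more generally that $t^mE\gtrsim1$ for some $m\in[K,\bar p]$, and let $b=\bar p-m$. Fix a small $\varepsilon>0$. For small $\delta\le\varepsilon$, we have $|\partial_jY|\lesssim t^{-n_j}$ with $0<n_j\le1-p_j-3\delta$. Put $r_j=n_j+\delta$. Lemma~\ref{lem:high}, with a fixed small $T$ and all centres, shows that all $\nabla^\alpha Y$, $\alpha\ne0$, are bounded. Then \eqref{tr2}, with $2\delta$ for $\delta$, gives
\[
|\partial_jY|\lesssim(t^{-b}+t^{\delta-n_j})(1+|\log t|).
\]
So we may replace $n_j$ by $\min\{n_j,\max\{b+\varepsilon,n_j-\delta/2\}\}$. After finitely many repetitions, all $\nabla^\alpha Y$ are bounded with $r_j\le b+2\varepsilon$.

First take $m=K$. Then $1-K-r_i\ge a-2\varepsilon>0$, and \eqref{tr1} gives
\[
tD\nabla_jw_i=r_j\nabla_jw_i+O(t^\delta|\nabla w_i|+t^{a-2\varepsilon}).
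\]
Hence $\nabla w$ is bounded. By \eqref{tr0}, $|t\partial_tU|\lesssim|tDU|+t^\delta|\nabla U|$ is bounded by a positive power of $t$, and $U$ converges.

If $U_*$ has type $m$, then $t^mE\gtrsim1$, so $|\partial^\alpha Y|\lesssim t^{-|\alpha|(b+2\varepsilon)}$. We use \eqref{tr1} with all $r_j$ equal to $b+2\varepsilon$. Since $1-K\ge a+b>2b$, it shows that $\partial w$ is bounded. Thus $|\partial z|\lesssim t^{-b-2\varepsilon}$. From $w_i=t^{p_i}e^\phi v_i$ we also get $|\partial^\alpha z|\lesssim t^{-C-|\alpha|(b+2\varepsilon)}$, with $C$ independent of $\alpha$. Interpolation between order one and a high order gives \eqref{zbound}. Finally, \eqref{Fform} and \eqref{zbound} give $|t\partial_t\partial w|\lesssim t^{a-b-\varepsilon}$.
\end{proof}

By \eqref{tr0} and \eqref{size}, along a flow line of an AVTD solution that ends at $x$ we have, for small $\delta>0$,
\begin{equation}\label{Easy}
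|w_i-w_{*i}(x)|\lesssim t^{p_i-K+\delta}\ \text{ if }p_i\ge K,\qquad E\approx t^{-\mm(U_*(x))}.
\end{equation}
The first bound is uniform in $x$. The second one and \eqref{alg} give the rates quoted in the introduction.

\subsection{Singular initial value problem}

\subsubsection{Statement of the theorem}
Fix $\mu<a$ with $\mu>\bar p-p_i$ for all $i\in J$, so that $b<\mu<a$ for every type. Let $S_t$ be the Fourier multiplier $\chi(t^\mu\xi)$, where $\chi\in C_c^\infty(\R^3)$ is real, even and equal to $1$ near $0$. Then
\begin{equation}\label{moll}
\|\partial^kS_tf\|_{L^\infty}\lesssim t^{-k\mu}\|f\|_{L^\infty},\qquad\|f-S_tf\|_{L^\infty}\lesssim t^{k\mu}\|\partial^kf\|_{L^\infty}.
\end{equation}
The equation
\begin{equation}\label{ode}
t\partial_t\tilde U=\F(t,S_t\tilde U)
\end{equation}
is an ordinary differential equation in $C^0(\T^3)$. In Step~1 below we show by Picard iteration that for every $U_*\in\mathcal A$ it has a unique solution near $t=0$ with $\|\Theta_t(\tilde U-U_*)\|_{L^\infty}\to0$. We call this solution the \emph{profile} of $U_*$.

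\begin{definition}
Data $U_*\in\mathcal A$ are \emph{compatible} if $\tilde U(t)$ is smooth for a small $t>0$. The set $\mathcal C$ of compatible data carries the topology induced locally by $U_*\mapsto(U_*,\tilde U(t))\in\mathcal A\times C^\infty$.
\end{definition}

The choice of $t$ is irrelevant, since for $t>0$ the right side of \eqref{ode} maps $C^0$ continuously into $C^\infty$. Theorems~\ref{thm:sivp} and~\ref{thm:stab} show that the choice of $\mu$ and $\chi$ is irrelevant too.

\begin{thm}[Singular initial value problem]\label{thm:sivp}
Let $0<K<1$.
\begin{enumerate}
\item Data $U_*\in\mathcal A$ are the limit of an AVTD solution, on some interval $(0,T_0]$, if and only if they are compatible. The solution is unique, and $U-\tilde U$ is flat. If $U_*$ has type $m$, then
\begin{equation}\label{sharp}
|\Theta_t(U-U_*)|\lesssim t^{a-b},\qquad|\partial^\alpha\Theta_tU|\lesssim t^{-|\alpha|b}\quad(\alpha\ne0).
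\end{equation}
\item Non-degenerate data are compatible if and only if they are smooth. In that case $\|U-U_*\|_{C^k}\lesssim t^a$ for all $k$. On such data the topology of $\mathcal C$ is the $C^\infty$-topology.
\item Let $U_\sharp$ be any smooth function of type $m$. For each small $T$, there is exactly one $U_*\in\mathcal C$ whose profile satisfies $\tilde U(T)=U_\sharp$, and $\|U_*-U_\sharp\|_{C^0\times C^1}\lesssim T^{a-b}$. In particular, $\mathcal C$ is dense in $\mathcal A$.
\end{enumerate}
\end{thm}

For degenerate data, smoothness and compatibility are different conditions, because a spike leaves a singular imprint on the limit. The next result makes this precise.

\begin{proposition}\label{prop:smooth}
Let $K<p_3$ and $\beta=(1-p_3)/(p_3-K)$.
\begin{enumerate}
\item If $\beta K\notin\{3,5,7,\dots\}$, then $U_*=(0,\sin x^3\,dx^3)$ is not the limit of any AVTD solution.
\item For each $k$ there is an $\varepsilon_k>0$, depending on the Kasner exponents, such that for $K>p_3-\varepsilon_k$ every smooth $U_*$ is the limit of a $C^k$ solution that satisfies \eqref{avtd}.
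\end{enumerate}
\end{proposition}

We do not know whether the excluded values in (1) are true exceptions.

\subsubsection{Proof of Theorem~\ref{thm:sivp}}
The proof has four steps. All estimates in it are uniform along convergent sequences of data.

\step{Step 1: Construction of the profile}
Let $U_*\in\mathcal A$ have type $m$, and let $\mathcal K\subset G_m$ be a compact neighbourhood of its range. For $u=\Theta_t(\tilde U-U_*)$, the problem is
\begin{equation}\label{int}
u(t)=\int_0^t\Theta_t\Theta_s^{-1}\,s^aM^j(s,S_s\tilde z)\,\partial_jS_s\tilde z\,\frac{ds}s,\qquad\tilde z=\Theta_sU_*+u(s),
\end{equation}
where $|\Theta_t\Theta_s^{-1}|\le1$. If $s$ and $\|u\|_{L^\infty}$ are small, then $S_s\tilde U$ takes values in $\mathcal K$. Since $w_*\in C^1$ and $b<\mu$, we have $|\partial S_s\tilde z|\lesssim s^{-\mu}$. The integrand is therefore $O(s^{a-\mu})$, and it is Lipschitz in $u\in C^0$ with constant $O(s^{a-\mu})$. The contraction principle gives a unique solution on an interval that is locally uniform in $U_*$. It depends continuously on $U_*$ by dominated convergence. The profile for one type satisfies the defining condition for every larger type, so it does not depend on the type used.

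Suppose now that $U_*$ is smooth and $(n+1)b<a$. If $\|u\|_{C^n}\le1$, then $|\partial^\alpha S_s\tilde z|$ is $O(s^{-b})$ for $1\le|\alpha|\le n$ and $O(s^{-\mu})$ for $|\alpha|=n+1$. So the integrand is $O(s^{a-(n+1)b}+s^{a-\mu})$ in $C^n$. The Picard iterates thus stay in the unit ball of $C^n$ on a short interval, and
\begin{equation}\label{finite}
\|u(t)\|_{W^{n,\infty}}\le1\qquad\text{for small }t .
\end{equation}

\step{Step 2: Estimates for smooth profiles}
Let $\tilde U$ be a smooth solution of \eqref{ode} on $[t,T]$ such that $S_s\tilde U$ has values in $\mathcal K$. Put $n_k(t)=t^{kb}\|\partial^k\tilde z\|_{L^\infty}$. For $k\ge1$ the weight $t^{kb}\Theta_t$ is non-decreasing in $t$. So \eqref{Fform} and \eqref{moll} give
\begin{align*}
n_1(t)&\le n_1(T)+C\int_t^T\bigl(s^{a-\mu}+s^a\|\partial S_s\tilde z\|_{L^\infty}\bigr)n_1\frac{ds}s,\\
n_k(t)&\le n_k(T)+C_k\int_t^Ts^{a-\mu}(1+n_k)\frac{ds}s\qquad(k\ge2),
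\end{align*}
where $C_k$ depends on bounds for $n_1,\dots,n_{k-1}$. For the profile of compatible data, $|\partial S_s\tilde z|\lesssim s^{-\mu}$ by Step~1. Hence all $n_k$ are bounded, and \eqref{Fform} yields
\begin{equation}\label{prof}
|\partial^\alpha\tilde z|\lesssim t^{-|\alpha|b}\quad(\alpha\ne0),\qquad|\partial^\alpha\Theta_t\,t\partial_t\tilde U|\lesssim t^{a-(|\alpha|+1)b}.
\end{equation}

For $b=0$, \eqref{finite} and \eqref{prof} show that $\tilde U(t)$ is smooth if and only if $U_*$ is. Along a convergent sequence in $\mathcal A$, one is bounded in $C^\infty$, and hence convergent in $C^\infty$, if and only if the other is. This proves (2), once (1) is known.

For (3), we solve \eqref{ode} backwards from $\tilde U(T)=U_\sharp$. Then $n_k(T)\lesssim1$ uniformly in $T$. Since $\|\partial S_s\tilde z\|_{L^\infty}\lesssim s^{-b}n_1$, a continuity argument shows for small $T$ that $n_1$ stays bounded and that $\tilde U$ stays within $O(T^{a-b})$ of $U_\sharp$. So \eqref{prof} holds on $(0,T]$, uniformly in $T$. Its cases $|\alpha|\le1$ show that $\tilde U$ is the profile of a limit $U_*$ with the stated bound. Uniqueness follows from uniqueness for \eqref{ode}.

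\step{Step 3: Existence}
Let $U_*$ be compatible and take $r_i=\mu$. By \eqref{moll} and \eqref{prof}, $\tilde U-S_t\tilde U$ is flat. So is $t\partial_t\tilde U-\F(t,\tilde U)$. Lemma~\ref{lem:sym} and the chain rule give
\[
R=\frac{\partial Y}{\partial U}\bigl(t\partial_t\tilde U-\F(t,\tilde U)\bigr),
\]
so $R$ is flat. By \eqref{size}, \eqref{bdd} and \eqref{prof}, $\tilde U$ satisfies the hypotheses of Lemma~\ref{lem:forward} for every $k$.

Let $t_n\searrow0$, and let $U^n$ solve \eqref{euler} with $U^n(t_n)=\tilde U(t_n)$. Lemma~\ref{lem:forward} and a continuity argument give times $T_k>0$, $k\ge6$, independent of $n$, such that $U^n$ exists on $[t_n,T_k]$ and
\[
\|Y^n-\tilde Y\|_{H^k}\lesssim\int_0^ts^{-\ell}\|R\|_{H^k}\,ds
\]
there. On $[T_k,T_6]$, the $H^k$-norm is controlled by the standard theory. A subsequence therefore converges to a smooth solution on $(0,T_6]$ for which $Y-\tilde Y$, and hence $U-\tilde U$, is flat. Now \eqref{prof} gives \eqref{sharp}, and \eqref{bdd} gives $t|e_iY|\lesssim t^{a-b}$.

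\step{Step 4: Necessity and uniqueness}
Let $U$ be an AVTD solution whose limit has type $m$. By \eqref{zbound} and \eqref{moll}, $U-S_tU$ is flat. Hence $\Theta_t(U-U_*)$ solves \eqref{int} up to a flat error, and it tends to zero by \eqref{Fform} and \eqref{zbound}. Gr\"onwall's inequality gives $\|U-\tilde U\|_{L^\infty}=O(t^n)$ for every $n$. By \eqref{moll}, $U-S_t\tilde U$ is then flat, and so is
\[
U-\tilde U=\int_0^t\bigl(\F(s,U)-\F(s,S_s\tilde U)\bigr)\frac{ds}s .
\]
Thus $\tilde U(t)$ is smooth. Moreover, two AVTD solutions with the limit $U_*$ differ by a flat function. Lemma~\ref{lem:forward} with $R=0$ and $T\searrow0$ shows that they coincide. \qed

\subsubsection{Proof of Proposition~\ref{prop:smooth}}
Here $a=1-p_3$, and we put $b=p_3-K$, so that $\beta=a/b$.

(1) Suppose that an AVTD solution attains $U_*$. If $b\ge a$, take $r_i=1-p_i-\delta$ with small $\delta$, and $x_0=0$. For small $t$, flow lines ending at $0$ and at $(0,0,t^{r_3}/2)$ both meet $\Omega_t$. By \eqref{Easy}, at time $t$ we have $E\lesssim t^{-K}$ on the first and $E\gtrsim t^{r_3-p_3}\ge t^{-K-\delta}$ on the second. This contradicts the boundedness of $\nabla\phi$.

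Now let $b<a$, so that $U_*$ has type $K$. By uniqueness, $U$ depends only on $t$ and $x=x^3$, and $w_1=w_2=0$. By \eqref{sharp} and interpolation, $\partial\Theta_t(U-U_*)=O(t^{(a-b)/2-b})$. At $\nu=0$ we have $v_3=f(t^{-b}w_3)$, where $f$ is the inverse of $v\mapsto v(1-v^2)^{-(1-K)/2}$. Integrating the first equation of \eqref{euler} gives
\[
\nu=-t^{a-b}\cos x\;\Phi'(t^{-b}\sin x)+O(t^{3(a-b)/2}),\qquad\Phi(y)=\int_0^1\tau^{a-1}f(\tau^{-b}y)\,d\tau .
\]
Regard $g_t=-t^{b-a}\nu/\cos x$ as a function of $y=t^{-b}\sin x\in[-1,1]$. Then $\|g_t-\Phi'\|_{C^0}\lesssim t^{(a-b)/2}$, while $\|g_t\|_{C^k}\lesssim t^{b-a}$ for every $k$ by \eqref{sharp}. Interpolating these bounds for $g_t-g_{t/2}$ shows that the odd function $\Phi$ is smooth near $0$.

On the other hand, let $y>0$, $v=f(y)$ and $\gamma=\beta(1-K)/2$. A substitution and an integration by parts give
\[
a\Phi(y)=v+(1-v^2)^{-\gamma}I(v),\qquad I(v)=v^\beta\int_v^1u^{-\beta}(1-u^2)^\gamma\,du .
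\]
We expand $(1-u^2)^\gamma$ in powers of $u$. If $\beta$ is not an odd integer, then $I(v)$ is an odd power series plus $Bv^\beta$. Analytic continuation of the beta integral gives
\[
B=\Gamma\bigl(\tfrac{1-\beta}2\bigr)\Gamma(1+\gamma)\big/\bigl(2\Gamma\bigl(\tfrac{3-\beta K}2\bigr)\bigr)\ne0 .
\]
If $\beta=2j+1$, then $I(v)$ contains the term $\pm\binom\gamma jv^\beta\log v$, whose coefficient is non-zero because $\beta K=\beta-2\gamma\notin\{3,5,\dots\}$. In neither case does $I$ have a smooth odd extension, a contradiction.

(2) Let $k\ge6$, $m=K$ and $\mu=a/2$. Let $\ell$ bound $\ell(k,1)$ for $K$ near $p_3$, and choose $n\ge k+3$ with $(n-k-1)\mu\ge\ell+2$. If $K$ is so close to $p_3$ that $(n+1)b<a$, then \eqref{finite} holds. For small $t$ it gives $|\nabla^\alpha\tilde Y|\le1$ for $1\le|\alpha|\le k+1$, and $\|R\|_{H^k}\lesssim t^{(n-k-1)\mu}$. Step~3, for this $k$ only, yields a $C^{k-2}$ solution with $\|Y-\tilde Y\|_{H^k}\lesssim t^3$. It attains $U_*$ and satisfies \eqref{avtd}. \qed

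\subsection{Stability}
Equation \eqref{euler} says that the Lie derivative of the spatial one-form $w$ along the flow is $-d(\sigma h)$. Hence $w$ is exact at all times if it is exact at one time. We then speak of a \emph{potential flow}.

\begin{thm}[Sharp stability criterion]\label{thm:stab}
Let $0<K<1$ and $0<T_0\le1$.
\begin{enumerate}
\item An AVTD solution on $(0,T_0]\times\T^3$ is stable if and only if its limit is admissible. In that case \eqref{avtd} holds with common constants for all nearby Cauchy data.
\item The map $U(T_0)\mapsto U_*$ is a homeomorphism from the open subset of $C^\infty(\T^3,\R^4)$ formed by the data of stable solutions onto an open subset of $\mathcal C$.
\item If $K\le2p_3-1$, then the data of AVTD solutions form a meagre subset of the space of smooth Cauchy data of potential flows.
\end{enumerate}
\end{thm}

\subsubsection{Proof of Theorem~\ref{thm:stab}}
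Steps 1 and 2 treat admissible limits. Steps 3 to 6 prove instability and (3).

\step{Step 1: Admissibility implies stability}
Let $U$ be AVTD. We choose $\delta$, $r$ and $\theta$ as in \eqref{scale}, with $3\delta$ smaller than the exponent in \eqref{avtd}. By Lemma~\ref{lem:high},
\begin{equation}\label{small}
|\nabla Y|\le t^{2\delta},\qquad|\nabla^\alpha Y|\lesssim t^\delta\quad(\alpha\ne0)\qquad\text{for small }t .
\end{equation}
Suppose that $\mm(U_*(x))>2p_3-1$. By \eqref{Easy} and \eqref{alg}, there is an $i\in J$ with $p_i=\mm(U_*(x))$ such that $|v_i|\gtrsim1$ near $t=0$ on a flow line ending at $x$. So the hypotheses of Proposition~\ref{prop:local} hold with centre $x$, and with strict inequalities, at some time $T(x)$. They then hold for nearby centres and, by Cauchy stability, for nearby solutions.

If $U_*$ is admissible, finitely many such neighbourhoods of centres cover $\T^3$. Thus all nearby solutions satisfy $|\nabla Y|\le t^\theta$ on $\T^3$ below a common time, for as long as they exist. By continuation they exist on $(0,T_0]$, and they satisfy \eqref{avtd} with common constants.

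\step{Step 2: The homeomorphism}
We prove (2) for the solutions with admissible limits, which by (1) are the stable ones. The map is injective with values in $\mathcal C$ by Theorem~\ref{thm:sivp}.

Let $U^n(T_0)\to U(T_0)$. By Step~1, Proposition~\ref{prop:limit} and Cauchy stability, $U^n\to U$ uniformly on $[0,T_0]\times\T^3$. If $U_*$ has type $m$, then $t^mE^n\gtrsim1$ uniformly for large $n$, and the same argument gives $U^n_*\to U_*$ in $\mathcal A$. The profiles $\tilde U^n(t)$ then converge in $C^0$. They are bounded in $C^\infty$, since $U^n-\tilde U^n$ is uniformly flat. Hence $U_*^n\to U_*$ in $\mathcal C$.

Conversely, let $U_*^n\to U_*$ in $\mathcal C$, with $U_*$ in the image. The construction in Theorem~\ref{thm:sivp} gives solutions $U^n$ on a common interval, with uniform bounds \eqref{sharp}. Every subsequential limit is an AVTD solution with limit $U_*$, and so equals $U$. By Cauchy stability, $U^n$ extends to $T_0$ for large $n$ and $U^n(T_0)\to U(T_0)$. Thus the image is open and the inverse is continuous.

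\step{Step 3: A Baire category reduction}
From now on $K\le2p_3-1$, since otherwise all data are admissible. Then $J=\{i\in\{1,2,3\}:p_i>2p_3-1\}$. Let $\mathcal X$ be the Fr\'echet space of all smooth Cauchy data, or its closed subspace of potential data. We suppose that an open set $\mathcal O\subset\mathcal X$ consists of data of AVTD solutions, one of which has an inadmissible limit, and we derive a contradiction.

For a pair $(U(T_0),y)\in\mathcal O\times\T^3$, let $X$ be the flow line with $X(T_0)=y$, and let
\[
W(t)=\bigl(w_i(t,X(t))\bigr)_{i\in J}.
\]
The set $\mathcal B$ of pairs with $W(0)=0$ is not empty. For a pair outside $\mathcal B$, we apply Proposition~\ref{prop:local} as in Step~1 to the nearby pairs, each with the end point of its own flow line as centre. This gives:
\begin{equation}\label{persist}
\text{if }W(0)\ne0,\text{ there is a }c>0\text{ such that }|W(t)|\ge c\text{ for all }t\le c\text{ and all nearby pairs.}
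\end{equation}
So $\mathcal B$ is closed in $\mathcal O\times\T^3$, and it is a Baire space.

Let $F_N$ be the set of data whose solutions exist on $(0,T_0]$ and satisfy \eqref{avtd} with $C=N$ and $\delta=1/N$. By Cauchy stability and continuation, $F_N$ is closed. Baire's theorem gives an $N$ and an open set $\mathcal V\subset\mathcal O\times\T^3$ that meets $\mathcal B$, such that all pairs in $\mathcal B\cap\mathcal V$ have data in $F_N$.

We fix a pair in $\mathcal B\cap\mathcal V$ and mark its quantities with a bar. Let $m=\mm(\bar U_*(\bar X(0)))\le2p_3-1$. We choose $\delta$, $r$ and $\theta$ as in \eqref{scale}, with $3\delta<1/N$ and with $\delta$ smaller than all positive differences of Kasner exponents.

\step{Step 4: A family of perturbations and its jets}
We use the variables $q$ from \eqref{qdef}. With $\Lambda=\operatorname{diag}(0,m-p_1,m-p_2,m-p_3)$, equation \eqref{euler} becomes
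\[
tDq=\Lambda q-t^\delta\bigl(\nabla_jv_j,\ t^m\sigma h\,\nabla\psi\bigr),\qquad tD=t\partial_t+t^\delta v_j\nabla_j .
\]
Therefore
\begin{equation}\label{jet}
tD\nabla^\alpha q=(\Lambda+\alpha\cdot r)\nabla^\alpha q+t^\delta Q_\alpha ,
\end{equation}
where $Q_\alpha$ is a polynomial in the $\nabla^\beta q$, $1\le|\beta|\le|\alpha|+1$, with coefficients depending on $(t,q)$. By \eqref{bdd}, these coefficients and their $q$-derivatives are bounded where $\nu$ is bounded and $t^mE\approx1$. There, bounds for the derivatives of $q$ and of $Y$ are equivalent. By \eqref{Easy}, $\bar q(t,\bar X(t))$ has a limit. By \eqref{size}, we can fix $\eta>0$ such that $t^mE\approx1$ whenever $q$ is within $3\eta$ of this limit.

Fix $n$ with $nr_3\ge2$, and put $\varepsilon=\delta/(4n)$, $\delta'=\delta-\varepsilon$ and $\nabla'=t^\varepsilon\nabla$. Then \eqref{jet} also holds with $\nabla'$, $r_i+\varepsilon$ and $\delta'$.

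For $s$ in the closed unit ball of $\R^J$, $L\ge2$ and small $T$, let $U^s$ be the solution whose data at time $T$ are obtained from those of $\bar U$ by adding
\[
T^Ls_i\cos(x^i-\bar X^i(T))\ \text{ to }\bar q_i\ (i\in J),\qquad\text{and also}\qquad T^{L+\delta/2-r_3-\varepsilon}\sin(x^3-\bar X^3(T))\ \text{ to }\bar q_3 .
\]
This adds an exact form to $\bar w$. Let $X$ be the flow line of $U^s$ with $X(T)=\bar X(T)$.

For each $k$ we have $\|Y-\bar Y\|_{H^k}\lesssim T^{L-C_k}$ at time $T$, with $C_k$ independent of $L$. If $L$ is large depending on $k$, Lemma~\ref{lem:forward} shows that $U^s$ exists on $[T,T_0]$ with $\|Y-\bar Y\|_{H^k}\lesssim T$. The functions $\xi_i=t^{-r_i}(X^i-\bar X^i)$ satisfy $t\dot\xi_i=-r_i\xi_i+O(t^\delta(|\xi|+T))$, so $|\xi(T_0)|\lesssim T$. We can therefore fix $L$ such that, for all small $T$, all pairs $(U^s(T_0),X(T_0))$ lie in $\mathcal V$. In particular, $U^s$ exists on $(0,T_0]$. From here on the boxes $\Omega_t$ are centred at $X(0)$, and no constant depends on $s$ or $T$. By \eqref{small} for $\bar U$,
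\begin{equation}\label{atT}
T^mE\approx1,\qquad|\nu|\lesssim1,\qquad|\nabla^\alpha Y|\lesssim T^\delta\quad(\alpha\ne0)\qquad\text{on }\Omega_T .
\end{equation}

Fix $l\ge n$ with $(l+1)\varepsilon\ge L+\delta$, and let
\[
\zeta(t)=\bigl(\nabla'^\alpha q(t,X(t))-\nabla'^\alpha\bar q(t,\bar X(t))\bigr)_{|\alpha|\le l}.
\]
Suppose that $|\zeta|\le2\eta$ and that $\nabla^\alpha Y$ is uniformly bounded at $X(t)$ for $1\le|\alpha|\le l+1$. Then the $\nabla'$-derivatives of order $l+1$ are $O(T^{L+\delta})$, and \eqref{jet} gives
\begin{equation}\label{zeta}
t\dot\zeta=\Lambda'\zeta+O\bigl(t^{\delta'}(|\zeta|+T^{L+\delta})\bigr)
\end{equation}
with a constant diagonal matrix $\Lambda'$. Let $\lambda=2p_3-1-m+\delta'\ge\delta'$. The entry of $\Lambda'+\lambda$ is $2p_3-1-p_i+\delta'$ for $q_i$, it is $2p_3-p_i-p_j$ for $\nabla'_jq_i$, and it is at least $\delta'$ for all other components. We can thus split $\zeta=(\zeta^-,\zeta^0,\zeta^+)$ according to whether this entry is $\le-\delta'$, zero, or $\ge\delta'$. Here $\zeta^-=(t^{m-p_i}(W_i-\bar W_i))_{i\in J}$, and $\zeta^0$ consists of first derivatives and includes the component $\nabla_3'q_3$. By construction,
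\begin{equation}\label{zetaT}
\zeta^-(T)=T^Ls,\qquad|\zeta^0(T)|=T^{L+\delta/2},\qquad|\zeta^+(T)|\lesssim T^{L+\delta}.
\end{equation}

\step{Step 5: One member of the family lies in $\mathcal B$}
We claim that, for small $T$,
\begin{equation}\label{sphere}
W(t)\ne\bar W(t)\qquad\text{if }|s|=1\text{ and }0<t\le T .
\end{equation}
Let $|s|=1$, and consider the maximal interval ending at $T$ on which
\begin{equation}\label{boot}
\tfrac12T^L\le|\zeta^-|\le\eta,\qquad|(\zeta^0,\zeta^+)|\le|\zeta^-|,\qquad|\nabla Y|\le t^\theta\ \text{ on }\Omega_t .
\end{equation}
On this interval, $\nu$ is bounded and $t^mE\approx1$ on $\Omega_t$. Lemma~\ref{lem:high} and \eqref{atT} bound all $\nabla^\alpha Y$ there. So \eqref{zeta} holds, and
\begin{equation}\label{cone}
-t\partial_t|\zeta^-|\ge(\lambda+\delta'-Ct^{\delta'})|\zeta^-|,\qquad
-t\partial_t|(\zeta^0,\zeta^+)|\le\lambda|(\zeta^0,\zeta^+)|+Ct^{\delta'}|\zeta^-| .
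\end{equation}
Hence $|\zeta^-|\ge(T/t)^\lambda T^L$. Since $\delta'>\delta/2$, \eqref{zetaT} and \eqref{cone} also give $|(\zeta^0,\zeta^+)|\lesssim t^{\delta/2}|\zeta^-|$. It follows that
\[
|\nabla^\alpha q(t,X(t))|\lesssim t^\delta+t^{\delta/2-n\varepsilon}\lesssim t^{\delta/4},\qquad1\le|\alpha|<n .
\]
For $|\alpha|=n$ we have $\Lambda+\alpha\cdot r\ge1$. Integrating \eqref{jet} along all flow lines that meet $\Omega_t$, and using \eqref{atT}, we get $|\nabla^\alpha q|\lesssim t^\delta$ on $\Omega_t$. Taylor's formula at $X(t)$ now yields $|\nabla Y|\le Ct^{\delta/4}\le t^{2\theta}$ on $\Omega_t$.

This improves every bound in \eqref{boot} except $|\zeta^-|\le\eta$. The interval therefore begins at a time $t_1>0$ with $|\zeta^-(t_1)|=\eta$. By \eqref{Easy}, $|\bar W_i(t)|\lesssim t^{p_i-m+\delta}$ for $i\in J$. So for some $i\in J$ we have $|q_i|\ge\eta/2$, and hence $|v_i|\gtrsim1$, at $(t_1,X(t_1))$. Proposition~\ref{prop:local} applies with initial time $t_1$ and a uniform $M$. It gives $|W_i(t)|\ge\frac\eta4t_1^{p_i-m}>|\bar W_i(t)|$ for $t\le t_1$. This proves \eqref{sphere}.

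The map $s\mapsto W(t)-\bar W(t)$ depends continuously on $(t,s)$ for $t>0$, and it is linear and invertible at $t=T$. By \eqref{sphere} and the homotopy invariance of the degree, it has a zero $s_t$ for each $t\in(0,T]$. Let $s_0$ be a limit point of $s_t$ as $t\searrow0$. Since $\bar W(t)\to0$, \eqref{persist} forces $W(0)=0$ for $s=s_0$. So this pair lies in $\mathcal B\cap\mathcal V$.

\step{Step 6: The contradiction}
Let $s=s_0$. The data of $U^s$ lie in $F_N$, so $|\nabla Y|\le t^{2\delta}$ for $t\le T$. Lemma~\ref{lem:high} and \eqref{atT} give $|\nabla^\alpha Y|\lesssim t^\delta$ on $\Omega_t$. As long as $|\zeta|\le2\eta$, we therefore have \eqref{zeta} and $|\zeta^0|\lesssim t^\delta$. Since $W(0)=\bar W(0)=0$, \eqref{tr0} also gives $|\zeta^-|\lesssim t^\delta$. Thus $\zeta^u=(\zeta^-,\zeta^0)$ is $O(T^\delta)$.

On the other hand, while $|\zeta^+|\le|\zeta^u|$ and $\frac12T^{L+\delta/2}\le|\zeta^u|\le\eta$, \eqref{zeta} gives
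\[
-t\partial_t|\zeta^u|\ge(\lambda-Ct^{\delta'})|\zeta^u|,\qquad-t\partial_t|\zeta^+|\le(\lambda-\delta')|\zeta^+|+Ct^{\delta'}|\zeta^u| .
\]
By \eqref{zetaT}, these conditions hold at $t=T$. The inequalities show that they persist until $|\zeta^u|$ has grown to $\eta$, which happens at a positive time. For small $T$ this is a contradiction, and (1) is proved.

For a potential flow, $w(t)$ has a zero for each $t$. So has $w_*$, and $U_*$ is inadmissible if $K\le2p_3-1$. By Steps 3 to 6, the closed sets $F_N$ then have empty interior in the space of potential data. This proves (3). \qed

\appendix
\section{Plane symmetric flows beyond the threshold}\label{app}

We call a flow \emph{plane symmetric} if it depends only on $(t,x^3)$ and $w_1=w_2=0$. In this appendix $c=c_s$, $a=1-p_3$ and $b=p_3-K$, so that $K\le2p_3-1$ means $b\ge a$.

\begin{thm}
Consider smooth plane symmetric perturbations of the co-moving solution $U=0$ at time $T_0$.
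\begin{enumerate}
\item If $b>a$ and $c\le1/4$, there are arbitrarily small perturbations whose gradient blows up at a positive time, while $U$ stays bounded.
\item If $a\le b<c(1+c)a$, all small perturbations are smooth on $(0,T_0]$. Among those that are potential flows, the AVTD ones form a meagre set.
\end{enumerate}
\end{thm}

\begin{proof}
Put $s=-\log t$, $y=t^{-a}x^3$ and $v=-v_3=\tanh\vartheta$. A prime denotes $\partial_\vartheta$. In the coordinates $(s,y)$, equation \eqref{euler} is equivalent to
\[
D_\pm r_\pm=\frac{bv}{1\pm cv}=\mu_0(\lambda_\pm\mp c),\qquad r_\pm=\vartheta\pm\frac{\psi-Ks}c ,
\]
where
\[
D_\pm=\partial_s+(ay+\lambda_\pm)\partial_y,\qquad\lambda_\pm=\frac{v\pm c}{1\pm cv},\qquad\mu_0=\frac b{1-K}.
\]
So $r_\pm$ are bounded on bounded $s$-intervals. The functions $Z_\pm=-\partial_yr_\pm$ satisfy
\begin{equation}\label{ric}
D_\pm Z_\pm=-aZ_\pm+\tfrac12\lambda_\pm'(Z_++Z_-)(Z_\pm+\mu_0),\qquad D_\pm\vartheta=\frac{bv\mp c\sigma^2Z_\mp}{1-Kv^2},
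\end{equation}
with $\lambda'_\pm=1-\lambda_\pm^2=(1-K)\sigma^2/(1\pm cv)^2$.

Given a function $f_+(s,\vartheta)$, let $f_-(s,\vartheta)=f_+(s,-\vartheta)$ and $d_\pm=Z_\pm-f_\pm$. Then $D_+d_+=\alpha d_++\Gamma d_-+\mathcal R$, with $\alpha$ continuous and
\begin{align*}
\Gamma&=\tfrac12\lambda_+'(f_++\mu_0)+\frac{c\sigma^2f_+'}{1-Kv^2},\\
\mathcal R&=-\partial_sf_+-af_++\tfrac12\lambda_+'(f_++f_-)(f_++\mu_0)-\frac{bv-c\sigma^2f_-}{1-Kv^2}f_+' .
\end{align*}
The equation for $d_-$ is obtained by replacing $\vartheta$ with $-\vartheta$. Suppose that $\Gamma\ge0$ and $\mathcal R\ge0$ for all $|v|<1$. Then iteration along characteristics shows that $d_\pm\ge0$ is preserved in any domain of dependence. Likewise, $d_\pm\le0$ is preserved if $\Gamma\ge0$ and $\mathcal R\le0$.

(2) Let $a_1=(b-Ka)/c$, so that $0<a_1<a$, and take $f_+=(a-a_1v)/\sigma^2$. Using $f_+'=2vf_+-a_1$, we find
\[
\mathcal R=0,\qquad\Gamma=\frac{(1+cv)(a-a_1\lambda_+)}{2(1-cv)}>0 .
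\]
Thus $Z_\pm\le f_\pm$ is preserved. By \eqref{ric}, so is $Z_\pm>-\mu_0$. Small data satisfy both bounds, so their solutions are global.

The plane symmetric equations involve only the exponent $p_3$, so we may assume $p_1=p_2$. The hypothesis implies $c>1/2$ and $p_3>3/5$, so that $J=\{3\}$. The perturbations in the proof of Theorem~\ref{thm:stab} are then plane symmetric. That proof applies with $\mathcal X$ the space of plane symmetric potential data, and gives the last claim.

(1) Take $f_+=k\sigma^{1-K}/(1+cv)$ with $k=k_0e^{(b-a)s}$, $k_0>0$. Then $f_+'=-Hf_+/(1+cv)$, where $H=c+(1-K)v-Kcv^2$, and
\[
\mathcal R=\frac{f_+f_-\sigma^2\bigl[(1-K)(1-cv)-c(1+cv)H\bigr]}{(1+cv)^3(1-cv)},\qquad
\Gamma\ge\frac{f_+\sigma^2\bigl[(1-K)(1-cv)-2cH\bigr]}{2(1+cv)^2(1-cv)} .
\]
Both are non-negative, because $|H|\le1+c$ and $(1-c)^2\ge2c$. By Cauchy stability we may assume $T_0^a\le a$. We choose the data $r_\pm=-\epsilon\sin x^3$ with small $\epsilon>0$, and suppose that the solution is global.

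For small $k_0$, we get $Z_\pm\ge f_\pm$ in the domain of dependence $|y|\le1/a$. This implies $-\partial_y(\sigma^{K-1}v)\ge k$. By symmetry $v=0$ at $y=0$. Hence $\lambda_+\le c$ for $0\le y\le1/a$, and $\lambda_+\to-1$ at $y=1/(4a)$ as $s\to\infty$. The $+$ characteristic that leaves $y=0$ at a late time $s_1$ therefore stays in $0\le y\le1/(4a)$. Along it, $dy/ds=ay+\lambda_+$ gives
\[
\int_{s_1}^{s_1+1/a}\lambda_+'\,ds\ge(1-c)\int_{s_1}^{s_1+1/a}(1+\lambda_+)\,ds\ge\frac{3(1-c)}{4a}.
\]
By \eqref{ric}, $D_+Z_+\ge-aZ_++\frac12\lambda_+'Z_+^2$. Integrating this Riccati inequality as in Lax's argument \cite{L}, we obtain $1/Z_+(s_1,0)\ge3(1-c)/(8ea)$. This contradicts $Z_+(s_1,0)\ge k(s_1)\to\infty$.
\end{proof}

\end{document}
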